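\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Prescribing the invertibility threshold]
{Prescribing the invertibility threshold \\ of an $H^\infty$ trace algebra:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Given $r$, $0<r<1$, Nikolski and Vasyunin constructed a Blaschke sequence
$\sigma$ such that the functions $f$ of the unit ball of $H^\infty$ with
$\inf_\sigma|f|>r$ have norm controlled inverses in $H^\infty|\sigma$, whereas
one with $\inf_\sigma|f|=r$ has no inverse. We give a short proof with no
inductive construction and no corona theorem. The noninvertible function is
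written down first, the same for all $r$, and $\sigma$ consists of the rows of
a fixed array on which this function is large. The method also improves their
estimate of the inverses to a constant.
\end{abstract}
\maketitle

\section{Introduction}

Let $A$ be a contractive matrix with simple eigenvalues taken from a fixed
Blaschke sequence $\sigma$, and let $T=f(A)$, $\|f\|_\infty\le1$. Can
$\|T^{-1}\|$ be bounded, whatever the size of $A$, in terms of the least modulus
of the eigenvalues of $T$? Nikolski and Vasyunin~\cite{NV} treat this as a
question on the {\it trace algebra} $H^\infty|\sigma$, with the norm
$$
\|\varphi\|_\sigma=\inf\{\|g\|_\infty\colon g\in H^\infty,\
g=\varphi\text{ on }\sigma\}\qquad(\inf\emptyset=\infty).
$$
For $0<\delta\le1$, the best bound for the inverses is
$$
c_1(\delta)=\sup\{\|1/f\|_\sigma\colon\|f\|_\infty\le1,\
|f|\ge\delta\text{ on }\sigma\},
$$
and the {\it invertibility threshold} is
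$\delta_1(\sigma)=\inf\{\delta\colon c_1(\delta)<\infty\}$.

Their main result says that every $r\in(0,1)$ is a threshold. It has two forms,
proved for two different sequences (we refer throughout to the arXiv version
of~\cite{NV}).
\begin{itemize}
\item[(A)] \cite[Theorem~10]{NV} There is a sequence $\sigma$ such that
$c_1(\delta)<\infty$ for all $\delta>r$, but some $F$ with $\|F\|_\infty\le1$
and $\inf_\sigma|F|=r$ is not invertible in $H^\infty|\sigma$.
\item[(B)] \cite[Theorem~7]{NV} A certain explicit sequence has threshold $r$
and satisfies, with an absolute constant $c$,
$$
c_1(\delta)\le\max\Big\{\frac c{(\delta-r)^2}\log\frac1{\delta-r},\ C(r)\Big\},
\qquad r<\delta\le1.
$$
\end{itemize}
Form (A) is the one behind their counterexample to restricted invertibility for
summation bases.

We prove both, and we show that the first term of the maximum in (B) can be
dropped. Two changes make the proof short. First, in~\cite{NV} the sequence and
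the function in (A) are built together, by an induction which must keep
$|F|\ge r$ at all points of $\sigma$ at once. We fix $F$ beforehand and discard
the rows of a dense array on which it may be too small, so that this inequality
holds by definition. Secondly, the inverses are obtained in~\cite{NV} from the
corona theorem with bounds, supplemented in (A) by the theory of interpolating
Blaschke products. We write them down by Cauchy's formula. Beyond that formula,
the proofs of (A) and (B) use only the canonical factorization, the
Schwarz--Pick lemma and the maximum principle; see~\cite[Chapters I, II]{Gar}.

Several ingredients are borrowed. The horizontal rows of zeros, their explicit
Blaschke products, the use of the Schwarz--Pick lemma and the lower
bound~\eqref{lower} are in~\cite{NV}. Gorkin, Mortini and Nikolski~\cite{GMN}
characterized the case $\delta_1=0$ by the Weak Embedding Property. Our array of
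increasingly dense rows is modelled on their Example~3.7, which we cite from
memory and associate with Treil and Vasyunin; for other examples with
$\delta_1=0$ see~\cite{Bor}. Borichev, Nicolau and
Thomas~\cite[Proposition~1]{BNT} express the threshold of any inner function
through its size away from its zeros. Lemma~\ref{formula} is a concrete version
of this, which we prove directly. Zeros are deleted in order to spoil a related
invertibility property in~\cite[Section~4]{BNOT}. Finally, Lemma~\ref{trace} is
an easy case of bounded separation of singularities (see~\cite{Hav}), and
integration along a contour on which $|B|$ is bounded below goes back to
Carleson~\cite{Car}. No result of these papers is assumed.

Section~2 contains three lemmas and the proof of (A). In Section~3 the same
lemmas give (B), and also answer a question raised in~\cite[Remark~3]{NV}.

\section{Trace algebras with a prescribed threshold}

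By conformal invariance we may work in the half-plane
$\C_+=\{z=x+iy\colon y>0\}$. Put $\Pi_Y=\{z\colon y>Y\}$. The pseudohyperbolic
metric is
$$
\rho(z,w)=\Big|\frac{z-w}{z-\bar w}\Big|.
$$
For fixed $\im z$ and $\im w$, it increases with $|\re(z-w)|$. All our
sequences are unions of {\it rows},
$$
\sigma=\bigcup_{n\ge0}R_n,\qquad R_n=\{(2k+1)h_n+iy_n\colon k\in\Z\},
$$
where $h_n>0$ and
\begin{equation}\label{rows}
0<y_0<y_1<\cdots,\qquad\sum_n\frac1{h_n}<\infty,\qquad\inf_n\frac{y_n}{h_n}>0.
\end{equation}
In particular, $y_n\to\infty$. The three lemmas below hold for any such
$\sigma$.

\begin{lemma}\label{product}
The set $\sigma$ is a Blaschke sequence. Its Blaschke product $B$ satisfies
$\inf|B|>0$ on each strip $0<a\le y\le b$ that misses $\sigma$, and $\inf|B'|>0$
on each row. Moreover, $B(iy)\to0$ as $y\to\infty$.
\end{lemma}

\begin{proof}
Put $e_n(z)=e^{\pi iz/h_n}$ and $\gamma_n=e^{-\pi y_n/h_n}$, so that
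$\sup\gamma_n<1$. The inner function
$$
B_n=\frac{e_n+\gamma_n}{1+\gamma_ne_n}
$$
has zero set $R_n$, and its zeros are simple. It has no singular factor, since
it is analytic across $\R$ and $B_n(iy)\to\gamma_n\ne0$. Next,
$$
1-|B_n(z)|^2=\frac{(1-\gamma_n^2)(1-|e_n(z)|^2)}{|1+\gamma_ne_n(z)|^2}
\le\frac{1+\gamma_n}{1-\gamma_n}\cdot\frac{2\pi y}{h_n}\,.
$$
So for each $b$ some tail of the product $\prod|B_n|$ exceeds $\frac12$
throughout $0<y\le b$. Hence $\sigma$ is a Blaschke sequence and
$|B|=\prod|B_n|$. Each of the finitely many remaining factors is periodic in $x$
and vanishes only on its own row, to first order. This gives both lower bounds.
Finally, $\limsup_{y\to\infty}|B(iy)|\le\gamma_0\cdots\gamma_n$ for every $n$,
and these products tend to~$0$.
\end{proof}

The next lemma takes the place of the corona theorem.

\begin{lemma}\label{trace}
For every $Y>0$ there is a constant $C_Y=C_Y(\sigma)$ such that
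$\|\varphi\|_\sigma\le C_Y\sup|\varphi|$ for every bounded function $\varphi$ on
$\sigma\cup\Pi_Y$ that is holomorphic in $\Pi_Y$.
\end{lemma}

\begin{proof}
Let $|\varphi|\le1$. Fix a strip $a\le y\le b$, $Y<a<b$, that misses $\sigma$,
and let $M$ be the supremum of $1/|B|$ on it. For $t\in\{a,b\}$ and $z\in\C_+$,
$y\ne t$, put
$$
u_t(z)=\frac1{2\pi i}\int_{\R+it}\frac{\varphi(\zeta)}{B(\zeta)}
\Big(\frac1{\zeta-z}-\frac1{\zeta-z-2ib}\Big)\,d\zeta .
$$
The kernel has modulus $2b\,|\zeta-z|^{-1}|\zeta-z-2ib|^{-1}$, and its second
pole lies at least $b$ above the strip. Thus $u_t$ is holomorphic, and the
Cauchy--Schwarz inequality gives $|u_t(z)|\le M\sqrt{b/|y-t|}$. By Cauchy's
formula, $\varphi/B=u_a-u_b$ for $a<y<b$. Therefore the formulas
$$
g=\varphi-Bu_a\quad(y>a),\qquad g=-Bu_b\quad(0<y<b)
$$
define a single holomorphic function in $\C_+$. Using the first above the middle
line of the strip and the second elsewhere, we get
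$\|g\|_\infty\le1+M\sqrt{2b/(b-a)}$.

Now $g=\varphi$ on the rows above the strip, and $g=0$ on the finitely many rows
below it. To get the right values on the latter, add to $g$ the function
$$
\sum_{\lambda\in\sigma,\ \im\lambda<a}\varphi(\lambda)
\Big(\frac{B(z)}{B'(\lambda)(z-\lambda)}\Big)^2 .
$$
By Lemma~\ref{product} and the inequality $|B(z)|\le\rho(z,\lambda)$, its terms
are at most $C|z-\bar\lambda|^{-2}$ in modulus, with $C$ independent of
$\varphi$. The sum of $|z-\bar\lambda|^{-2}$ over a row is bounded in $\C_+$,
and the lemma follows.
\end{proof}

The threshold can now be read off from the distances
$$
d(y)=\inf_{\lambda\in\sigma}\rho(iy,\lambda).
$$

\begin{lemma}\label{formula}
Let $\|f\|_\infty\le1$ and $|f|\ge\delta>0$ on $\sigma$. Then
\begin{gather}
|f(x+iy)|\ge\delta-d(y),\label{pick}\\
\|1/f\|_\sigma\ge|B(iy)|^{-1}-1\quad\text{whenever }f(iy)=0.\label{lower}
\end{gather}
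Consequently, $\delta_1(\sigma)=\limsup_{y\to\infty}d(y)$.
\end{lemma}

\begin{proof}
No real number is farther than $0$ from the set of odd multiples of $h_n$. Hence
$\rho(x+iy,\sigma)\le d(y)$. The Schwarz--Pick lemma and the triangle inequality
for the pseudohyperbolic metric of the disk give
$|f(\lambda)|\le|f(z)|+\rho(z,\lambda)$, and \eqref{pick} follows. If
$g\in H^\infty$ and $fg=1$ on $\sigma$, then $|1-fg|\le(1+\|g\|_\infty)|B|$. At
a zero of $f$ this gives~\eqref{lower}.

If $\delta>\limsup d$, choose $\eta>0$ and $Y$ so that $\delta-d(y)\ge\eta$ for
$y>Y$. By \eqref{pick}, $|f|\ge\eta$ on $\sigma\cup\Pi_Y$, so Lemma~\ref{trace}
gives $c_1(\delta)\le C_Y/\eta$. On the other hand, if $d(y)\ge\delta$ for
arbitrarily large $y$, apply \eqref{lower} to $f(z)=(z-iy)/(z+iy)$ for these
$y$. Since $B(iy)\to0$, we get $c_1(\delta)=\infty$.
\end{proof}

\begin{theorem}\label{main}
Let $0<r<1$, and put
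\begin{gather*}
F(z)=\prod_{j\ge1}\frac{i\,j!-z}{i\,j!+z}\,,\\
\sigma=\big\{(2k+1)n^2+in^3\colon k\in\Z,\ n\ge1,\ |F(in^3)|\ge r\big\}.
\end{gather*}
Then $\sigma$ is a Blaschke sequence, and

$1)$ $c_1(\delta)<\infty$ for $r<\delta\le1$;

$2)$ $\|F\|_\infty=1$ and $\inf_\sigma|F|=r$, but $F$ is not invertible in
$H^\infty|\sigma$.

\noindent In particular, $\delta_1(\sigma)=r$.
\end{theorem}

\begin{proof}
$1)$ Starting from $iy$, we reach a row of $\sigma$ by stepping away from the
nearest zero of $F$. Fix $s\in(r,1)$ and put $\kappa=(1+s)/(1-s)$. For large
$y$, define $j$ by $j!/\sqrt j\le y<j!\sqrt{j+1}$. Let $t=\kappa y$ if
$y\ge j!$, and $t=y/\kappa$ otherwise. Then $\rho(iy,it)=s$ and
$\rho(it,i\,j!)\ge s$. Take $n=\lfloor t^{1/3}\rfloor$. As $y\to\infty$ we have
$n^3/t\to1$ and $n^2/t\to0$, so
$$
\rho(iy,n^2+in^3)\to s,\qquad\rho(in^3,i\,j!)\ge s-o(1).
$$
The other zeros of $F$ are negligible. Indeed, for $m\ne j$ the smaller of
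$y/m!$ and $m!/y$ is at most $2^{1-|m-j|}/\sqrt j$. Since $n^3$ is comparable
with $y$ and $1-\rho(iu,iv)\le2\min(u/v,v/u)$, we get
$$
\sum_{m\ne j}\big(1-\rho(in^3,i\,m!)\big)=O(j^{-1/2})\to0 .
$$
Hence $|F(in^3)|=\prod_m\rho(in^3,i\,m!)\ge s-o(1)$, and so
$n^2+in^3\in\sigma$ for all large $y$. Thus $\sigma$ has infinitely many rows,
which clearly satisfy \eqref{rows} after renumbering, and $\limsup d\le s$. As
$s\in(r,1)$ was arbitrary, Lemma~\ref{formula} gives $\delta_1(\sigma)\le r$.

$2)$ The zeros of the Blaschke product $F$ lie on the imaginary axis, so
$|F(x+iy)|\ge|F(iy)|$. Thus $|F|\ge r$ on $\sigma$. Taking $y=j!\to\infty$ in
\eqref{lower}, we get $\|1/F\|_\sigma=\infty$. By $1)$, this also rules out
$\inf_\sigma|F|>r$.
\end{proof}

{\bf Remark 1.} Lemma~\ref{formula} also gives the two extreme thresholds:
$\delta_1=0$ for the full array $h_n=n^2$, $y_n=n^3$, and $\delta_1=1$ for
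$h_n=y_n=n!$ (in both cases $n\ge1$).

\section{A uniform bound for the Nikolski--Vasyunin sequence}

Let $\alpha>0$, $p=\sqrt{1+\alpha^2}$ and $q=(p+1)/(p-1)$. Up to a dilation,
which does not change $c_1$, the sequence in (B) is
$$
\sigma_\alpha=\{(2k+1+i\alpha)q^n\colon k\in\Z,\ n\ge0\}.
$$
It satisfies \eqref{rows} with $h_n=q^n$ and $y_n=\alpha q^n$.

\begin{theorem}\label{uniform}
The sequence $\sigma_\alpha$ has threshold $r=1/\sqrt{1+2\alpha^2}$. Moreover,
$c_1(r)=\infty$, whereas $c_1(\delta)\le C(r)$ for all $\delta\in(r,1]$.
\end{theorem}

\begin{proof}
For $t>0$ we have
$$
\rho(itq^n,R_n)^2=\frac{1+(t-\alpha)^2}{1+(t+\alpha)^2}\,.
$$
This is at most $r^2$ exactly when $\alpha t^2-2p^2t+\alpha p^2\le0$, that is,
when $t$ lies between the numbers $t_\pm=p(p\pm1)/\alpha$. Equality holds only
at $t_\pm$, and $t_-<\alpha<t_+$. Since $t_+=qt_-$, the intervals
$[t_-q^n,t_+q^n]$ lie end to end. Therefore
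$$
d(\alpha)<r,\qquad d(y)\le r\quad(y\ge\alpha),\qquad d(t_+q^n)=r\quad(n\ge0).
$$
The last relation gives $c_1(r)=\infty$, by the end of the proof of
Lemma~\ref{formula}.

Let $\|f\|_\infty\le1$ and $|f|\ge\delta>r$ on $\sigma_\alpha$. By \eqref{pick},
$1/f$ is bounded in the half-plane $y\ge\alpha$, which contains $\sigma_\alpha$,
and $|1/f|\le1/(r-d(\alpha))$ on its boundary. By the maximum principle for
bounded functions, the same bound holds in the whole half-plane. Now
Lemma~\ref{trace} with $Y=\alpha$ gives
$c_1(\delta)\le C_\alpha/(r-d(\alpha))$, a number depending only on $r$.
\end{proof}

{\bf Remark 2.} It is asked in~\cite[Remark~3]{NV} whether $\sigma_\alpha$
itself has property (A). It does not: {\it every $f$ with $\|f\|_\infty\le1$ and
$|f|\ge r$ on $\sigma_\alpha$ is invertible in $H^\infty|\sigma_\alpha$}. By
Lemma~\ref{trace}, it suffices to bound $|f|$ from below in some $\Pi_Y$. Recall
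that for each $z\in\Pi_\alpha$ there is $\lambda\in\sigma_\alpha$ with
$\rho(z,\lambda)\le r$. If $f(z)=0$ at some such $z$, then equality holds at
$\lambda$ in the Schwarz--Pick lemma. So $|f|=\rho(\cdot,z)$, and
$|f|\ge\frac12$ in $\Pi_{3\im z}$. Otherwise $u=-\log|f|$ is nonnegative and
harmonic in $\Pi_\alpha$. When $\im z$ is large, the disk
$\{\rho(\cdot,z)<\sqrt r\}$ lies in $\Pi_\alpha$, and Harnack's inequality in
this disk gives
$$
u(z)\le\frac{1+\sqrt r}{1-\sqrt r}\,u(\lambda)
\le\frac{1+\sqrt r}{1-\sqrt r}\,\log\frac1r\,.
$$

\begin{thebibliography}{BNOT}

\bibitem[Bor]{Bor} A.~Borichev, {\it Generalized Carleson--Newman inner
functions}, Math. Z. {\bf275} (2013), 1197--1206.

\bibitem[BNOT]{BNOT} A.~Borichev, A.~Nicolau, M.~Ouna\"{\i}es and P.~J.~Thomas,
{\it Sharp invertibility in quotient algebras of $H^\infty$}, J. Funct. Anal.
{\bf290} (2026), 111417; arXiv:2501.05143.

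\bibitem[BNT]{BNT} A.~Borichev, A.~Nicolau and P.~J.~Thomas, {\it Weak embedding
property, inner functions and entropy}, Math. Ann. {\bf368} (2017), 987--1015;
cited from arXiv:1508.01336.

\bibitem[Car]{Car} L.~Carleson, {\it Interpolations by bounded analytic
functions and the corona problem}, Ann. of Math. (2) {\bf76} (1962), 547--559.

\bibitem[Gar]{Gar} J.~B.~Garnett, {\it Bounded analytic functions}, Academic
Press, New York, 1981.

\bibitem[GMN]{GMN} P.~Gorkin, R.~Mortini and N.~Nikolski, {\it Norm controlled
inversions and a corona theorem for $H^\infty$-quotient algebras}, J. Funct.
Anal. {\bf255} (2008), 854--876.

\bibitem[Hav]{Hav} V.~P.~Havin, {\it Separation of singularities of analytic
functions with preservation of boundedness}, St. Petersburg Math. J. {\bf16}
(2005), 259--283.

\bibitem[NV]{NV} N.~Nikolski and V.~Vasyunin, {\it Invertibility threshold for
$H^\infty$ trace algebras, and effective matrix inversions}, arXiv:1010.6090;
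journal version: Algebra i Analiz {\bf23} (2011), 87--110.

\end{thebibliography}

\end{document}
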